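\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,top=35mm,bottom=35mm,left=28mm,right=28mm]{geometry}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\bs{\mathbf{s}}
\newcommand\bp{\mathbf{p}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Pulses in a bulk--surface system]{Existence, nonexistence and stability of pulses in a bulk--surface reaction--diffusion system for cell polarization}
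\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary pulses of a bulk--surface wave-pinning model in a planar domain when surface diffusion is small. Watanabe recently constructed a pulse near each nondegenerate critical point of a potential built from the Neumann Green's function. We remove the nondegeneracy hypothesis: in every smooth domain there are at least two pulses for all but finitely many admissible values of the total mass. The exception cannot be dropped, since we construct a doubly connected domain and a mass for which no pulse exists once the diffusion is small. We also classify the solutions with any number of separated transition layers and compute their critical eigenvalues. This proves the predicted stability criterion, and shows that stable patterns with arbitrarily many pulses occur in convex domains close to a disk.
\end{abstract}

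\maketitle

\section{Introduction}

This paper is about the steady states of the system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\eps u_t &= \eps^2 u_{ss}+f(u,v) &&\text{on }\Gamma,\\
\eps v_t &= D\Delta v &&\text{in }\Omega,\\
D\partial_n v &= -f(u,v) &&\text{on }\Gamma,\\
\partial_n v &= 0 &&\text{on }\Gamma_1\cup\dots\cup\Gamma_N.
\end{aligned}
\right.
\end{equation}
The bounded domain $\Omega\subset\bR^2$ has smooth boundary curves $\Gamma,\Gamma_1,\dots,\Gamma_N$, with $N\ge0$. We write $s$ for arc length on $\Gamma$ and $n$ for the outer normal. The constant $D>0$ is fixed, $\eps>0$ is small, and $f$ is bistable in $u$.

The unknowns describe a protein that switches between an active form $u$ on the membrane and an inactive form $v$ in the cytosol. The total mass
\begin{equation}\label{eq:mass}
M=\int_\Gamma u\,ds+\int_\Omega v\,dx
\end{equation}
does not change in time. An active patch therefore depletes the cytosol as it grows, and it stops at a definite size. This is the wave-pinning mechanism of \cite{mori}. Bulk--surface versions of it are used to study the influence of cell shape \cite{cusseddu,giese}.

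We recall the earlier work that is closest to ours. When both components occupy the same domain, solutions with one transition layer were constructed on an interval in \cite{KTI} and in a ball in \cite{HLY}. On an interval, their stability is decided by the sign of the number $J'(v_*)$ defined below \cite{IK}. For the shadow system on an interval, multi-layer solutions are unstable when $J'(v_*)>0$ \cite{IKT}. The shadow limit $D\to\infty$ of bulk--surface systems is studied in \cite{hausberg,miller}.

For \eqref{eq:model} with finite $D$, Watanabe \cite{Wformal} derived formally that a pulse drifts along the gradient of a potential $E$ on $\Gamma$. In \cite{W} the same author proved that there is a stationary pulse near every \emph{nondegenerate} critical point of $E$. That theorem gives no information on degenerate potentials, on uniqueness, or on the existence of other pulses. Stability is posed there as an open problem.

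Since $E$ is a function on a circle, it always has critical points, and one may hope that pulses exist with no hypothesis on $E$ at all. We show that this is almost true, but false. In every domain there are pulses for all admissible masses outside a finite set (Theorem~\ref{thm:exist}). At an exceptional mass there may be none (Theorem~\ref{thm:none}). The reason is that the problem is not variational: the pulse width varies with the position at order $\eps^2$, and this produces a force that can have one sign around the whole membrane. We also find all pulses and all multi-pulses with separated layers, and determine their stability (Theorem~\ref{thm:class} and Corollary~\ref{cor:stab}).

Section~\ref{sec:main} contains the statements. Sections~\ref{sec:aux} and~\ref{sec:approx} construct the layer profile and the approximate solutions. Section~\ref{sec:red} carries out the reduction, and Section~\ref{sec:spec} treats the eigenvalue problem. Section~\ref{sec:exist} proves the existence results, and Section~\ref{sec:none} constructs the domain without pulses.

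\section{Main results}\label{sec:main}

Put $L=|\Gamma|$, and identify $\Gamma$ with $\bR/L\mathbb Z$ by an arc-length parametrization $\gamma$. Our hypotheses on $f$ are those of \cite{W}.

\begin{ass}\label{ass:f}
The function $f$ is smooth on $\bR^2$, and there is an open interval $I_f$ with the following properties.
\begin{enumerate}
\item For $v\in I_f$, the zeros of $f(\cdot,v)$ are $h_-(v)<h_0(v)<h_+(v)$. We have $f_u<0<f_v$ at $(h_\pm(v),v)$ and $f_u>0$ at $(h_0(v),v)$.
\item The function $J(v)=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$ has a simple zero $v_*\in I_f$.
\end{enumerate}
\end{ass}

Let $U$ be the increasing solution of $U''+f(U,v_*)=0$ with $U(\pm\infty)=h_\pm(v_*)$ and $U(0)=h_0(v_*)$. Then $J'(v_*)=\int_\bR f_v(U,v_*)U'$. We set
\[
\Delta h=h_+(v_*)-h_-(v_*),\qquad \kappa=\frac{J'(v_*)}{\|U'\|_{L^2(\bR)}^2},\qquad
w_*=\frac{M-|\Omega|v_*-Lh_-(v_*)}{2\Delta h}.
\]
The mass $M$ is \emph{admissible} if $0<w_*<L/2$, which we always assume.

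Let $G$ be the Neumann Green's function of $\Omega$, normalized by $\int_\Omega G(x,y)\,dx=0$. Its boundary trace has the form
\[
G_\Gamma(s,\sigma):=G(\gamma(s),\gamma(\sigma))=-\frac1\pi\log\Big|\frac L\pi\sin\frac{\pi(s-\sigma)}L\Big|+K(s,\sigma),
\]
with $K$ smooth and symmetric on $\Gamma^2$. The potential of \cite{Wformal,W} is
\[
E(z;w)=2G_\Gamma(z-w,z+w)-K(z-w,z-w)-K(z+w,z+w).
\]
A prime on $E$ denotes $\partial_z$.

\begin{defn}\label{def:pulse}
A \emph{$k$-pulse} is a smooth steady state $(u,v)$ of \eqref{eq:model} with mass $M$ such that $\|v-v_*\|_\infty\le\eta_0$, $\max u-\min u\ge\Delta h/2$, and $u$ takes the value $h_0(v_*)$ at exactly $2k$ points, called its \emph{layers}. Here $\eta_0>0$ is a small constant independent of $\eps$, fixed in Section~\ref{sec:red}. A \emph{pulse} is a $1$-pulse. Its \emph{center} is the midpoint of the arc on which $u>h_0(v_*)$.
\end{defn}

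The solutions constructed in \cite{W} are pulses in this sense. Eigenvalues of a steady state will always be those of the linearization of \eqref{eq:model} on perturbations of zero total mass, counted with algebraic multiplicity.

\begin{thm}\label{thm:exist}
In every smooth domain $\Omega$, for all but finitely many admissible masses $M$, there are at least two pulses for all sufficiently small $\eps$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item Suppose that $E(\cdot;w_*)$ is not constant. Then there are at least two pulses for small $\eps$. Any given arc at whose endpoints $E'(\cdot;w_*)$ has opposite signs contains the center of a pulse for small $\eps$. If $J'(v_*)>0$, at least one pulse has no eigenvalue with positive real part.
\item As $\eps\to0$, centers of pulses accumulate only at critical points of $E(\cdot;w_*)$. A small fixed neighborhood of a nondegenerate critical point $z_*$ contains the center of exactly one pulse, and this center is $z_*+O(\eps)$.
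\item The set $\cW=\{w\in(0,L/2): E(\cdot;w)\text{ is constant}\}$ is either finite or all of $(0,L/2)$. In the second case, for small $\eps$, every point of $\Gamma$ is the center of exactly one pulse.
\end{enumerate}
\end{thm}

The exceptional masses cannot be avoided, even for the standard cubic nonlinearity. That nonlinearity satisfies Assumption~\ref{ass:f} with $v_*=0$, and the mass $M=0$ is admissible with $w_*=L/4$.

\begin{thm}\label{thm:none}
Let $f(u,v)=u-u^3+v$ and $M=0$. For every $D>0$ there is a smooth doubly connected domain $\Omega$, bounded by two strictly convex curves of which $\Gamma$ is the outer one, such that \eqref{eq:model} has no pulse for any sufficiently small $\eps$.
\end{thm}

Both theorems rest on a classification of $k$-pulses. A \emph{configuration} is a vector $\bs\in\bR^{2k}$ with $s_1<\dots<s_{2k}<s_1+L$. Its \emph{gaps} are the lengths of the arcs into which it cuts $\Gamma$. Put $\nu_i=(-1)^{i-1}$ and $w(\bs)=-\frac12\nu\cdot\bs$, and let $\Sigma$ be the set of configurations with $w(\bs)=w_*$. We list the layers of a $k$-pulse as a configuration $\bs$ with $u>h_0(v_*)$ on $(s_1,s_2)$; see Lemma~\ref{lem:compact}. Its \emph{position} is the orthogonal projection of $\bs$ onto the hyperplane $\{w=w_*\}$. Define
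\begin{gather*}
R_i(\bs)=-\nu_i\,\partial_2K(s_i,s_i)-\sum_{j\ne i}\nu_j\,\partial_2G_\Gamma(s_i,s_j),\qquad \bar R=\frac1{2k}\sum_iR_i,\\
X_i=-\frac{\kappa\Delta h}{D}\,\nu_i\,(R_i-\bar R).
\end{gather*}
The vector field $X$ is tangent to $\Sigma$. If $k=1$, then $\Sigma$ is parametrized by the center $z$ and $R_1-R_2=\frac12E'$. In that coordinate,
\begin{equation}\label{eq:X1}
X(z)=-\frac{\kappa\Delta h}{4D}E'(z;w_*),
\end{equation}
which is the field found formally in \cite{Wformal}.

\begin{thm}\label{thm:class}
Let $\cO\subset\Sigma$ be a relatively open set on which the gaps are bounded below. For small $\eps$ there is a smooth tangent vector field $X_\eps$ on $\cO$, with $\|X_\eps-X\|_{C^r(\cO)}=O(\eps)$ for every $r$, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is a $k$-pulse with position $\bp\in\cO$ if and only if $X_\eps(\bp)=0$, and it is then unique. Its layers are $\bp+O(\eps)$. If $d$ is the signed distance to the layers, positive where $u>h_0(v_*)$, then
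\[
\|u-U(d/\eps)\|_{L^\infty(\Gamma)}+\|v-v_*\|_{L^\infty(\Omega)}=O(\eps).
\]
\item There is $c>0$, independent of $\eps$, such that this $k$-pulse has exactly $2k$ eigenvalues with real part at least $-c/\eps$. They are
\[
\Lambda_0=-\frac{2k\kappa\Delta h}{C_*}+o(1),\qquad \Lambda_j=\eps^2(\zeta_j+o(1))\quad(1\le j\le 2k-1).
\]
Here $\zeta_j$ are the eigenvalues of $DX(\bp)$ on the tangent space of $\Sigma$, and
\[
C_*=|\Omega|+2w_*h_+'(v_*)+(L-2w_*)h_-'(v_*)>0.
\]
If $k=1$, then also $\Lambda_1=\eps^2(1+o(1))X_\eps'(z)$.
\end{enumerate}
\end{thm}

In the next statement, stability refers to perturbations in $C(\Gamma)\times C(\bar\Omega)$ that preserve the mass. Part (i) answers the question raised in \cite{W}.

\begin{cor}\label{cor:stab}
\begin{enumerate}[label=(\roman*)]
\item For small $\eps$, the pulse near a nondegenerate critical point $z_*$ is exponentially stable if $J'(v_*)>0$ and $E''(z_*;w_*)>0$. It is unstable in all other cases.
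\item Let $J'(v_*)>0$ and $k\ge1$. There are smooth strictly convex domains, arbitrarily $C^2$-close to the unit disk, and admissible masses, for which \eqref{eq:model} has an exponentially stable $k$-pulse for all small $\eps$.
\end{enumerate}
\end{cor}

\textbf{Proof strategy.}
The corrected layer profile and the gluing ansatz are taken from \cite{W}, and the reduction is of the usual Lyapunov--Schmidt type (see for instance \cite{WW}). We work in the supremum norm and move the layers by diffeomorphisms of $\Gamma$. This yields estimates for all derivatives of the reduced equations. The eigenvalue problem is reduced to a matrix by the Schur complement method \cite{SZ}. As in \cite{Wformal}, we compute $E$ by conformal mapping. The set $\cW$ is controlled by showing that an accumulation point forces the conformal map to be analytic in arc length. For Theorem~\ref{thm:none} we expand a Pohozaev identity two orders beyond $E'$.

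When $N=0$, constancy of $E(\cdot;w)$ is equivalent to the self-B\"acklund condition for an associated centroaffine curve. Bialy, Bor and Tabachnikov \cite{BBT} showed that this condition has solutions with functional parameters when the shift is half a period. Section~\ref{sec:none} uses the analogous flexibility in an annulus.

\section{Auxiliary problem}\label{sec:aux}

For a bounded $C^2$ function $q$ on $\bR$ let
\[
\cP q(\xi)=\frac1\pi\int_0^\infty\frac{q(\xi+y)+q(\xi-y)-2q(\xi)}{y^2}\,dy,
\]
so that $\cP=-(-\partial^2)^{1/2}$. Write $\langle\xi\rangle=1+|\xi|$ and $\cL=\partial_\xi^2+f_u(U,v_*)$. Since $U'>0$ and $\cL U'=0$, we have $\cL\le0$ on $L^2(\bR)$. The bounded solutions of $\cL r=0$ are the multiples of $U'$.

The following lemma is a weak form of \cite[Proposition~3]{W}. We include a short proof that gives constants independent of $\eps$.

\begin{lem}\label{lem:q}
For small $\eps$ there are $q_\eps$ and $\bar v_\eps$ such that
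\[
q_\eps''+f\Big(q_\eps,\bar v_\eps+\frac\eps D\cP q_\eps\Big)=0,\qquad q_\eps(0)=h_0(v_*),\qquad \|q_\eps-U\|_{C^2}+|\bar v_\eps-v_*|\le C\eps .
\]
The function $p_\eps$, equal to $q_\eps-h_\pm(\bar v_\eps)$ for $\pm\xi>0$, satisfies
\begin{equation}\label{eq:p}
|p_\eps|+|p_\eps'|+|p_\eps''|\le C\big(e^{-c|\xi|}+\eps\langle\xi\rangle^{-1}\big)\qquad(\xi\neq0).
\end{equation}
If $f(-u,-v)=-f(u,v)$ and $v_*=0$, then $\bar v_\eps=0$ and $q_\eps$ is odd.
\end{lem}

\begin{proof}
Let $\mathcal Y^j$ be the space of $r\in C^j(\bR)$ for which $\langle\xi\rangle r^{(i)}$ is bounded for $i\le j$. Put
\[
B(\xi,\bar v)=h_-(\bar v)+\frac{h_+(\bar v)-h_-(\bar v)}{\Delta h}\big(U(\xi)-h_-(v_*)\big).
\]
The operator $\cP:\mathcal Y^2\to\mathcal Y^0$ is bounded, because $\int_{|y|>1}y^{-2}\langle\xi+y\rangle^{-1}dy\le C\langle\xi\rangle^{-1}$. Splitting the integral at $y=|\xi|/2$ shows that $\cP U\in\mathcal Y^0$. As $f(h_\pm(\bar v),\bar v)=0$, the formula
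\[
(r,\bar v,\eps)\mapsto\Big(q''+f\big(q,\bar v+\tfrac\eps D\cP q\big),\ q(0)-h_0(v_*)\Big),\qquad q=B+r,
\]
defines a smooth map $\mathcal Y^2\times I_f\times\bR\to\mathcal Y^0\times\bR$ that vanishes at $(0,v_*,0)$. Its derivative in $(r,\bar v)$ at that point is
\[
(r,\beta)\mapsto\big(\cL r+\beta\tilde b,\ r(0)+\beta b(0)\big),\qquad b=\partial_{\bar v}B,\quad \tilde b=\cL b+f_v(U,v_*).
\]
If $g\in\mathcal Y^0$ and $\int gU'=0$, then $r=U'\int_0^\xi(U')^{-2}\int_{-\infty}^\eta gU'\,d\eta$ solves $\cL r=g$. It lies in $\mathcal Y^2$, since $U'$ is comparable to an exponential at each end. Moreover $\int\tilde bU'=J'(v_*)\ne0$ and $U'(0)\neq0$. So the derivative is invertible, and the implicit function theorem gives a locally unique solution with $\|r\|_{\mathcal Y^2}+|\bar v-v_*|\le C\eps$. The last assertion follows from local uniqueness.
\end{proof}

\section{Construction of approximate solutions}\label{sec:approx}

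A steady state satisfies $D\partial_nv=\eps^2u''$ on $\Gamma$. Hence
\[
v=\bar v+\frac{\eps^2}D\int_\Gamma G(\cdot,\gamma(\sigma))u''(\sigma)\,d\sigma,
\]
where $\bar v$ is the mean of $v$. The stationary problem is therefore equivalent to
\begin{equation}\label{eq:scalar}
\eps^2u''+f(u,\bar v+\eps^2Tu)=0,\qquad |\Omega|\bar v+\int_\Gamma u=M,
\end{equation}
where, regarding functions on $\Gamma$ as periodic functions on $\bR$,
\[
T\varphi=\frac1D\int_\Gamma G_\Gamma(\cdot,\sigma)\varphi''\,d\sigma=\frac1D\Big(\cP\varphi+\int_\Gamma\partial_2^2K(\cdot,\sigma)\varphi\,d\sigma\Big).
\]
Since $T$ has order one, $C^2$ solutions of \eqref{eq:scalar} are smooth. We use the norm
\[
\|\varphi\|_\eps=\|\varphi\|_\infty+\eps\|\varphi'\|_\infty+\eps^2\|\varphi''\|_\infty .
\]
Splitting the integral that defines $\cP$ at $y=\eps$ gives
\begin{equation}\label{eq:T}
\|\eps^2T\varphi\|_\infty\le C\eps\|\varphi\|_\eps .
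\end{equation}

Choose $\delta>0$ so that the gaps on $\cO$ exceed $10\delta$. From now on $\bs$ is any configuration with gaps larger than $8\delta$, and $\mu$ ranges over a fixed interval $[-\mu_0,\mu_0]$. Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. Let $u^0_\bs$ equal $h_+(\bar v_\eps)$ on the arcs $(s_{2i-1},s_{2i})$ and $h_-(\bar v_\eps)$ elsewhere. With $\xi_i=\nu_i(s-s_i)/\eps$, define
\begin{gather*}
u_\bs=u^0_\bs+\sum_i\chi(s-s_i)p_\eps(\xi_i),\qquad Z_i=\chi(s-s_i)U'(\xi_i),\\
v_\bs=\bar v_\eps+\eps^2\mu+\eps^2Tu_\bs,\qquad \cR=\eps^{-2}\big(\eps^2u_\bs''+f(u_\bs,v_\bs)\big).
\end{gather*}
By \eqref{eq:p} and \eqref{eq:T}, we have $\|u_\bs-u_\bs^0\|_{L^1}=O(\eps)$ and $v_\bs=v_*+O(\eps)$.

\subsection{Moving the layers}
Fix $\bs^0$. For $\bs$ near $\bs^0$ define a diffeomorphism of $\Gamma$ by
\[
\Theta_\bs(y)=y+\sum_i(s_i-s_i^0)\chi\big((y-s_i^0)/2\big).
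\]
It is a translation on each arc $|y-s_i^0|\le2\delta$. So $u_\bs\circ\Theta_\bs$, $u_\bs''\circ\Theta_\bs$ and $Z_i\circ\Theta_\bs$ do not depend on $\bs$. We have $T\varphi=-D^{-1}\,\mathrm{p.v.}\int\partial_2G_\Gamma(\cdot,\sigma)\varphi'\,d\sigma$, and the kernel
\[
\partial_2G_\Gamma(\Theta_\bs (y),\Theta_\bs (\sigma))-\partial_2G_\Gamma(y,\sigma)/\Theta_\bs'(y)
\]
is smooth in $(y,\sigma,\bs)$. Therefore
\begin{equation}\label{eq:pull}
(T\varphi)\circ\Theta_\bs=\frac1{\Theta_\bs'}\,T(\varphi\circ\Theta_\bs)+S_\bs(\varphi\circ\Theta_\bs),
\end{equation}
where $S_\bs$ has a kernel that is smooth in all variables and independent of $\eps$.

We say that an estimate holds \emph{smoothly} if, after composition with $\Theta_\bs$, it also holds for each derivative in $(\bs,\mu)$ at $\bs=\bs^0$, uniformly in $\bs^0$. For example, \eqref{eq:pull} shows that \eqref{eq:T} and $v_\bs=v_*+O(\eps)$ hold smoothly.

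\subsection{Residual estimates}

\begin{prop}\label{prop:res}
We have $\cR=O(1)$ on $\Gamma$. For $|s-s_i|\le\delta/2$,
\[
\cR=\Big(\mu+\frac{\Delta h}DR_i(\bs)\Big)f_v(U(\xi_i),v_*)+O(\eps\langle\xi_i\rangle).
\]
Both estimates hold smoothly.
\end{prop}

\begin{proof}
At distance at least $\delta/4$ from the layers, \eqref{eq:p} gives $u_\bs=h_\pm(\bar v_\eps)+O(\eps^2)$ and $u_\bs''=O(1)$. So $Tu_\bs=O(1)$ and $\cR=O(1)$ at distance at least $\delta/2$. By \eqref{eq:pull} this holds smoothly.

Now let $|s-s_i|\le\delta/2$. There $u_\bs=q_\eps(\xi_i)$. Put $\Xi=Tu_\bs-(\eps D)^{-1}(\cP q_\eps)(\xi_i)$. By Lemma~\ref{lem:q},
\[
\cR=(\mu+\Xi)\int_0^1f_v\Big(q_\eps,\bar v_\eps+\frac\eps D\cP q_\eps+t\eps^2(\mu+\Xi)\Big)dt .
\]
So it suffices to prove that, smoothly,
\begin{equation}\label{eq:Xi}
\Xi=\frac{\Delta h}DR_i(\bs)+O(\eps+|s-s_i|).
\end{equation}
The function $y=u_\bs-q_\eps(\xi_i)$ on $\bR$ vanishes within distance $\delta$ of $s_i$. Hence
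\[
D\Xi(s)=\frac1\pi\int_{|\sigma-s_i|>\delta}\frac{y(\sigma)}{(s-\sigma)^2}\,d\sigma+\int_\Gamma\partial_2^2K(s,\sigma)u_\bs(\sigma)\,d\sigma .
\]
By \eqref{eq:p}, replacing $u_\bs$ and $q_\eps$ by the corresponding step functions with values $h_\pm(v_*)$ changes the right side by $O(\eps)$. For the step functions, the right side is
\[
-\Delta h\sum_j\nu_j\partial_2G_\Gamma(s,s_j)+\frac{\nu_i\Delta h}{\pi(s-s_i)}=\Delta h\,R_i(\bs)+O(|s-s_i|).
\]
This proves \eqref{eq:Xi} without derivatives.

By \eqref{eq:pull}, when $\bs^0$ is replaced by $\bs$ with $s-s_i$ kept fixed, $\Xi$ changes by $(S_\bs u_{\bs^0})(s_i^0+s-s_i)$. This equals $F_i(\bs)+O(\eps+|s-s_i|)$, together with all $\bs$-derivatives, for a smooth function $F_i$ independent of $\eps$. The estimate just proved forces $F_i(\bs)=\frac{\Delta h}D(R_i(\bs)-R_i(\bs^0))$. Thus \eqref{eq:Xi} holds smoothly.
\end{proof}

\section{Reduction to finite dimension}\label{sec:red}

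\subsection{Linear and nonlinear projected problems}
Let $\cL_\bs=\eps^2\partial_s^2+f_u(u_\bs,v_*)$.

\begin{lem}\label{lem:lin}
For small $\eps$, every $g\in C(\Gamma)$ and every $a\in\bC^{2k}$, the problem
\[
\cL_\bs\varphi-\sum_ic_iZ_i=g,\qquad \varphi(s_i)=a_i\quad(1\le i\le 2k)
\]
has a unique solution $(\varphi,c)\in C^2(\Gamma)\times\bC^{2k}$. It satisfies $\|\varphi\|_\eps+|c|\le C(\|g\|_\infty+|a|)$ and
\begin{equation}\label{eq:pair}
c_i=-\frac1{\eps\|U'\|_{L^2}^2}\int_\Gamma gZ_i+O\big(\eps(\|g\|_\infty+\|\varphi\|_\infty)\big).
\end{equation}
\end{lem}

\begin{proof}
We may take all data real. On the support of $Z_i$ we have $u_\bs=U(\xi_i)+O(\eps)$, so
\begin{equation}\label{eq:LZ}
|\cL_\bs Z_i|\le C\eps e^{-c|\xi_i|}.
\end{equation}
Multiplying the equation by $Z_i$ gives
\begin{equation}\label{eq:pair2}
c_i\|Z_i\|_{L^2}^2=\int_\Gamma\varphi\,\cL_\bs Z_i-\int_\Gamma gZ_i,
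\end{equation}
which implies \eqref{eq:pair}.

Suppose that $\max|\varphi|=\max\varphi=1$ while $g\to0$ and $a\to0$ along a sequence $\eps\to0$. Then $c\to0$. At a maximum point of $\varphi$, the equation gives $f_u(u_\bs,v_*)\ge-o(1)$. So that point lies within $O(\eps)$ of some $s_i$. In the variable $\xi_i$, a subsequence converges to a nonzero bounded solution of $\cL r=0$ with $r(0)=0$. This is impossible, because $U'(0)\neq0$.

Hence $\|\varphi\|_\infty\le C(\|g\|_\infty+|a|)$, and the equation bounds $\|\varphi\|_\eps$. Existence follows because the problem is Fredholm of index zero.
\end{proof}

\begin{prop}\label{prop:LS}
For small $\eps$ there are $u=u(\bs,\mu)=u_\bs+\eps^2\varphi$ and $c=c(\bs,\mu)$, with $\|\varphi\|_\eps\le C$, such that
\begin{equation}\label{eq:proj}
\eps^2u''+f(u,\bar v_\eps+\eps^2\mu+\eps^2Tu)=\eps^2\sum_ic_iZ_i,\qquad u(s_i)=h_0(v_*).
\end{equation}
For each $C'$ and small $\eps$, there is no other solution with $\|\varphi\|_\eps\le C'$. The function $c$ and the mass defect $m=|\Omega|(\bar v_\eps+\eps^2\mu)+\int_\Gamma u-M$ are smooth in $(\bs,\mu)$. In every $C^r$ norm,
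\begin{equation}\label{eq:red}
c_i=\kappa\Big(\mu+\frac{\Delta h}DR_i(\bs)\Big)+O(\eps),\qquad m=2\Delta h\,(w(\bs)-w_*)+O(\eps).
\end{equation}
\end{prop}

\begin{proof}
Problem \eqref{eq:proj} reads $\cL_\bs\varphi-\sum c_iZ_i=-\cR-F(\varphi)$ with $\varphi(s_i)=0$, where
\[
F(\varphi)=\eps^{-2}\big(f(u_\bs+\eps^2\varphi,v_\bs+\eps^4T\varphi)-f(u_\bs,v_\bs)\big)-f_u(u_\bs,v_*)\varphi .
\]
By \eqref{eq:T}, the map $F$ and its derivatives in $\varphi$ are $O(\eps)$ in $C(\Gamma)$ on bounded sets for $\|\cdot\|_\eps$, and this holds smoothly. Lemma~\ref{lem:lin}, Proposition~\ref{prop:res} and the contraction principle give existence and uniqueness.

After composition with $\Theta_\bs$, the operator $\cL_\bs$ becomes $\eps^2((\Theta_\bs')^{-1}\partial)^2+f_u(u_{\bs^0},v_*)$. Its $\bs$-derivatives are uniformly bounded from $\|\cdot\|_\eps$ to $\|\cdot\|_\infty$. The functions $Z_i$ and the side conditions become independent of $\bs$. So the implicit function theorem applies, and differentiating the equation shows that $\|\varphi\|_\eps=O(1)$ smoothly.

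In \eqref{eq:pair2}, neither $Z_i$ nor $\cL_\bs Z_i$ depends on $\bs$ after this composition. Taking $g=-\cR-F(\varphi)$ and using Proposition~\ref{prop:res}, we obtain the expansion of $c_i$ with all derivatives. The expansion of $m$ holds because $\int(u_\bs-u_\bs^0)$ is $O(\eps)$ and independent of $\bs$.
\end{proof}

\subsection{Every pulse is covered by the reduction}
We fix $\eta_0$ so small that the following hold for all $b\in[v_*-\eta_0,v_*+\eta_0]\subset I_f$:
\begin{itemize}
\item $J(b)\neq0$ unless $b=v_*$;
\item $M\ne|\Omega|b+Lh_\pm(b)$;
\item the equation $W''+f(W,b)=0$ has a periodic orbit $\mathcal C_b$ that surrounds $(h_0(v_*),0)$ in the phase plane and on which $W$ oscillates by less than $\Delta h/2$.
\end{itemize}

\begin{lem}\label{lem:compact}
Consider $k$-pulses along a sequence $\eps\to0$. For small $\eps$, the zeros of $u-h_0(v_*)$ are simple. Moreover $\bar v\to v_*$, $\|u-U(d/\eps)\|_\infty\to0$ and $w(\bs)\to w_*$. If the gaps exceed $8\delta$, then
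\[
\|u-u_\bs\|_\eps+|\bar v-\bar v_\eps|\le C_0\eps^2
\]
for small $\eps$, with $C_0$ independent of the sequence and of $\mu_0$.
\end{lem}

\begin{proof}
The maximum principle gives $\min h_-(v)\le u\le\max h_+(v)$. So $\|u\|_\eps\le C$, and $v=\bar v+O(\eps)$ on $\Gamma$ by \eqref{eq:T}. Pass to a subsequence with $\bar v\to b$. For any points $y_\eps$, the functions $u(y_\eps+\eps\,\cdot)$ subconverge in $C^2_{\rm loc}$ to a bounded solution of $W''+f(W,b)=0$.

The bounded orbits of this equation are the three equilibria, a separatrix loop, and the periodic orbits that fill the loop. The loop is homoclinic if $b\ne v_*$, and consists of two heteroclinic orbits if $b=v_*$.

A periodic orbit on or outside $\mathcal C_b$ crosses the level $h_0(v_*)$ transversally infinitely often, so it cannot be a limit. In particular, the closed curve $(u,\eps u')$ eventually avoids $\mathcal C_b$. By the lower bound on the oscillation, it lies outside $\mathcal C_b$. It is connected and does not shrink to a point, so every limit lies on the loop.

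Every nonconstant solution on the loop crosses $h_0(v_*)$ transversally. Hence the zeros are simple, and the limit is a saddle whenever $\operatorname{dist}(y_\eps,\{s_i\})/\eps\to\infty$. If $b\ne v_*$, the loop contains only one saddle. Then $u$ would tend in measure to $h_+(b)$ or to $h_-(b)$, contradicting \eqref{eq:mass}. So $b=v_*$, and the limit at each layer is $U(\pm\xi)$. This gives $\|u-U(d/\eps)\|_\infty\to0$, and \eqref{eq:mass} gives $w(\bs)\to w_*$.

Suppose that the gaps exceed $8\delta$. Put $\omega=u-u_\bs$, $\beta=\bar v-\bar v_\eps$ and $n_\eps=\|\omega\|_\eps+|\beta|$. We have shown that $\|\omega\|_\infty\to0$, so the equations give $n_\eps\to0$. By \eqref{eq:T} and Proposition~\ref{prop:res} with $\mu=0$,
\[
\cL_\bs\omega=-\beta f_v(u_\bs,v_*)+O(\eps^2)+o(n_\eps),\qquad\omega(s_i)=0 .
\]
Formula \eqref{eq:pair} with $c=0$ gives $\kappa\beta=O(\eps^2)+o(n_\eps)$. Lemma~\ref{lem:lin} then gives $n_\eps=O(\eps^2)+o(n_\eps)$.
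\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
Take $\mu_0>C_0+1+\frac{\Delta h}D\sup|\bar R|$. For $\bp\in\cO$ write $\bs=\bp+t\nu$ with $|t|\le\delta/2$, so that $w(\bs)=w_*-kt$. By \eqref{eq:red}, the system $m=0$, $\sum c_i=0$ has the form
\[
t=O(\eps),\qquad \mu+\frac{\Delta h}D\bar R(\bp+t\nu)=O(\eps),
\]
with errors controlled in every $C^r$. By the contraction principle it has a unique solution $(t,\mu)$. This solution differs from $(0,-\frac{\Delta h}D\bar R(\bp))$ by $O(\eps)$ in $C^r(\cO)$. At this solution, put
\[
X_\eps(\bp)=(-\nu_ic_i)_{1\le i\le 2k}.
\]
Then $\nu\cdot X_\eps=0$, and $X_\eps=X+O(\eps)$ in $C^r$.

If $X_\eps(\bp)=0$, then $u(\bs,\mu)$ solves \eqref{eq:scalar}. Since $\|u-u_\bs\|_\eps=O(\eps^2)$, it takes the value $h_0(v_*)$ only at the $s_i$, and $u=U(d/\eps)+O(\eps)$. The bound $v=v_*+O(\eps)$ extends from $\Gamma$ to $\Omega$ by the maximum principle and Hopf's lemma.

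Conversely, by Lemma~\ref{lem:compact} and the uniqueness in Proposition~\ref{prop:LS}, every $k$-pulse with position in $\cO$ is of the form $u(\bs,\mu)$ with $c=0$ and $m=0$.
\end{proof}

\section{The eigenvalue problem}\label{sec:spec}

Let $(u,v)$ be a $k$-pulse as in Theorem~\ref{thm:class}. In this section $f_u$ and $f_v$ are evaluated at $(u,v)$. With $\lambda=\eps\Lambda$, the eigenvalue problem is
\begin{equation}\label{eq:ev}
\left\{
\begin{aligned}
&\lambda\varphi=\eps^2\varphi''+f_u\varphi+f_v\psi,\quad D\partial_n\psi=-f_u\varphi-f_v\psi&&\text{on }\Gamma,\\
&\lambda\psi=D\Delta\psi\ \text{ in }\Omega,\qquad \partial_n\psi=0&&\text{on }\Gamma_j,\\
&\textstyle\int_\Gamma\varphi+\int_\Omega\psi=0 .
\end{aligned}
\right.
\end{equation}

\begin{lem}\label{lem:large}
If $\lambda_\eps$ are eigenvalues of \eqref{eq:ev} with $\liminf_{\eps\to0}\Re\lambda_\eps\ge0$, then $\lambda_\eps\to0$.
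\end{lem}

\begin{proof}
Normalize by $\|\varphi\|^2_{L^2(\Gamma)}+\|\psi\|^2_{L^2(\Omega)}=1$. Testing the equations gives
\[
\lambda_\eps+\eps^2\|\varphi'\|_{L^2}^2+D\|\nabla\psi\|_{L^2}^2=\int_\Gamma(f_u\varphi+f_v\psi)\overline{(\varphi-\psi)} .
\]
By the trace inequality, the right side has modulus at most $C+\frac D2\|\nabla\psi\|^2_{L^2}$. So $\lambda_\eps$ and $\|\psi\|_{H^1}$ are bounded.

Suppose that $\lambda_\eps\to\lambda\ne0$ along a subsequence. We may assume that $\psi\rightharpoonup\psi_0$ in $H^1(\Omega)$ and $\varphi\rightharpoonup\varphi_0$ in $L^2(\Gamma)$. We may also assume that $-f_u$ and $f_v$ converge boundedly almost everywhere to positive step functions $\alpha_0$ and $\beta_0$. Then $\varphi_0=\beta_0\psi_0/(\lambda+\alpha_0)$, and
\[
\lambda\|\psi_0\|_{L^2}^2+D\|\nabla\psi_0\|_{L^2}^2+\int_\Gamma\frac{\lambda\beta_0}{\lambda+\alpha_0}|\psi_0|^2=0 .
\]
Since $\Re\frac\lambda{\lambda+\alpha_0}>0$, we get $\psi_0=0$. Thus $\psi\to0$ in $L^2(\Omega)$ and in $L^2(\Gamma)$, and
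\[
\lambda_\eps=\int_\Gamma\big(f_u|\varphi|^2-\eps^2|\varphi'|^2\big)+o(1).
\]
The integral is real and at most $C\eps$. To see this, localize with a smooth quadratic partition of unity independent of $\eps$, and use $\cL\le0$ near the layers and $f_u<0$ elsewhere. So $\lambda$ is real and $\lambda\le0$. This contradicts $\lambda\neq0$ and $\Re\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
By Lemma~\ref{lem:large}, it suffices to find the eigenvalues in a small fixed disk $|\lambda|\le\lambda_0$. We argue along a sequence $\eps\to0$ on which the positions converge modulo $L$.

\textbf{Step 1. Reduction to a matrix.}
For $g\in L^2(\Gamma)$, let $G_\lambda g$ be the trace on $\Gamma$ of the mean-zero solution of
\[
D\Delta\psi^\circ-\lambda\psi^\circ=|\Omega|^{-1}\int_\Gamma g,\qquad D\partial_n\psi^\circ=g\text{ on }\Gamma,\qquad\partial_n\psi^\circ=0\text{ on }\Gamma_j .
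\]
The operator $G_0:L^2(\Gamma)\to C(\Gamma)$ is bounded, since its kernel has a logarithmic singularity. The resolvent of the Neumann Laplacian on mean-zero functions shows that $G_\lambda$ is holomorphic near $\lambda=0$ in the same norm. Put
\[
A(\lambda)\varphi=\eps^2\varphi''+(f_u-\lambda)\varphi+f_vG_\lambda(\eps^2\varphi''-\lambda\varphi).
\]
Writing $\psi=\beta+\psi^\circ$ with $\beta\in\bC$, we see that \eqref{eq:ev} is equivalent to
\[
A(\lambda)\varphi+\beta f_v=0,\qquad|\Omega|\beta+\int_\Gamma\varphi=0 .
\]
The operator $A(0)$ is the linearization of the first equation of \eqref{eq:scalar} in $u$, and
\begin{equation}\label{eq:A}
\|(A(\lambda)-A(0)+\lambda)\varphi\|_\infty\le C|\lambda|\big(\|\varphi\|_{L^2}+\eps^2\|\varphi''\|_{L^2}\big).
\end{equation}
Hence $A(\lambda)-\cL_\bs$ has norm $O(\eps+|\lambda|)$ from $\|\cdot\|_\eps$ to $\|\cdot\|_\infty$. So the unique solvability and the norm bound of Lemma~\ref{lem:lin} hold for $A(\lambda)$ if $\lambda_0$ is small. Given $(a,\beta)\in\bC^{2k}\times\bC$, solve
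\[
A(\lambda)\varphi+\beta f_v=\sum_id_iZ_i,\qquad\varphi(s_i)=-\eps u'(s_i)a_i,
\]
and define
\[
\cM(\lambda)(a,\beta)=\Big((-\nu_id_i)_i,\ |\Omega|\beta+\int_\Gamma\varphi\Big).
\]
The eigenvalues are the zeros of $\det\cM$. All eliminations above are linear and holomorphic in $\lambda$. They therefore remain valid modulo any power of $\lambda-\lambda_1$, and they identify the Jordan chains of \eqref{eq:ev} at $\lambda_1$ with those of $\cM$. So the algebraic multiplicity is the order of the zero of $\det\cM$ (compare \cite{SZ}).

\textbf{Step 2. Expansion of the matrix.}
Differentiate \eqref{eq:proj} at the $k$-pulse. This is allowed in $C^2(\Gamma)$, because $u$ is smooth and $u(\bs,\mu)\circ\Theta_\bs$ depends smoothly on the parameters. Since $c=0$ there, we find for $\lambda=0$ that
\[
\varphi=\eps\,a\cdot\partial_\bs u+\eps^{-2}\beta\,\partial_\mu u,\qquad d=\eps^3a\cdot\partial_\bs c+\beta\,\partial_\mu c .
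\]
Consequently
\begin{equation}\label{eq:M0}
\cM(0)=\begin{pmatrix}\eps^3(-\nu_i\partial_{s_j}c_i)&(-\nu_i\partial_\mu c_i)\\ \eps\,\partial_\bs m&\eps^{-2}\partial_\mu m\end{pmatrix}.
\end{equation}
For $(a,\beta)=(0,1)$ and $\lambda=0$, we have $\|\varphi\|_\eps\le C$. The equation then shows that $\varphi$ converges weakly to the step function with values $-f_v/f_u=h_\pm'(v_*)$. So $\eps^{-2}\partial_\mu m\to C_*$.

For $\beta=0$ and $\lambda=0$, call the solution $\varphi^0$. By \eqref{eq:LZ} and Lemma~\ref{lem:lin}, $\varphi^0=-\sum\nu_ja_jZ_j+O(\eps|a|)$ in $\|\cdot\|_\eps$. Since $\|Z_j\|_{L^2}+\eps^2\|Z_j''\|_{L^2}=O(\eps^{1/2})$, estimate \eqref{eq:A} gives
\[
(A(\lambda)-A(0))\varphi^0=\lambda\sum_j\nu_ja_jZ_j+O(\eps^{1/2}|\lambda||a|).
\]
So passing from $0$ to $\lambda$ changes $d_j$ by $\lambda\nu_ja_j+O(\eps^{1/2}|\lambda||a|)$, and $\varphi$ by $O(\eps^{1/2}|\lambda||a|)$. The last column of $\cM$ changes by $O(|\lambda|)$. Let $H=-\frac{\kappa\Delta h}D(\nu_i\partial_jR_i)_{i,j}$, evaluated at the limiting position. Using \eqref{eq:red}, we obtain
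\[
\cM(\lambda)=\begin{pmatrix}\eps^3(H+o(1))-\lambda I+O(\eps^{1/2}|\lambda|)&-\kappa\nu+O(\eps+|\lambda|)\\[2pt]
-\eps\Delta h\,\nu^T+O(\eps^2+\eps^{1/2}|\lambda|)&C_*+o(1)+O(|\lambda|)\end{pmatrix}.
\]

\textbf{Step 3. Zeros of the determinant.}
The Schur complement of the lower right entry is $-\lambda I+O(\eps+\eps^{1/2}|\lambda|)$. So all zeros in the disk satisfy $|\lambda|\le C\eps$. Locally uniformly in $\Lambda$,
\[
\eps^{-2k}\det\cM(\eps\Lambda)\to C_*\det\Big(-\Lambda I-\frac{\kappa\Delta h}{C_*}\nu\nu^T\Big)=C_*\Lambda^{2k-1}\Big(\Lambda+\frac{2k\kappa\Delta h}{C_*}\Big).
\]
By Hurwitz's theorem there are exactly $2k$ zeros, and one of them gives $\Lambda_0$.

Next put $\lambda=\eps^3\zeta$. Divide the first $2k$ columns by $\eps^3$, and multiply the last row by $\eps^2$. The resulting determinant $\mathcal D_\eps(\zeta)$ converges locally uniformly to
\[
\det\begin{pmatrix}H-\zeta I&-\kappa\nu\\-\Delta h\,\nu^T&0\end{pmatrix}=-2k\kappa\Delta h\,\det\big((\Pi H-\zeta I)|_{\nu^\perp}\big),
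\]
where $\Pi$ is the orthogonal projection onto $\nu^\perp$. Since $\Pi H|_{\nu^\perp}=DX$, this locates the other $2k-1$ zeros.

Finally let $k=1$. By \eqref{eq:M0}, $\mathcal D_\eps(0)$ is exactly the Jacobian determinant of $(\bs,\mu)\mapsto((-\nu_ic_i),m)$. Eliminating $(t,\mu)$ as in the definition of $X_\eps$, we get $\mathcal D_\eps(0)=(-2\kappa\Delta h+o(1))X_\eps'(z)$. On the other hand, if $\zeta_\eps=\eps^{-2}\Lambda_1$, then $\mathcal D_\eps(\zeta)/(\zeta_\eps-\zeta)\to-2\kappa\Delta h$ locally uniformly. Hence $\zeta_\eps=(1+o(1))X_\eps'(z)$.
\end{proof}

For $k=1$, the eigenvalues $\Lambda_0$ and $\Lambda_1$ are real, since the spectrum is symmetric under conjugation.

\section{Existence without nondegeneracy}\label{sec:exist}

Map the component of $\hat\bC\setminus\Gamma$ that contains $\Omega$ conformally onto the unit disk. The map is smooth up to the boundary. It sends $\gamma(s)$ to $e^{i\theta(s)}$, and after a reflection we may assume that $\theta'>0$.

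\begin{lem}\label{lem:conf}
There are a smooth function $a$ and a symmetric real-analytic function $\tilde k$ on the torus, with $\tilde k=0$ if $N=0$, such that
\[
G_\Gamma(s,\sigma)=-\frac1\pi\log|e^{i\theta(s)}-e^{i\theta(\sigma)}|+\tilde k(\theta(s),\theta(\sigma))+a(s)+a(\sigma).
\]
\end{lem}

\begin{proof}
The image of $\Omega$ is the unit disk with $N$ holes. The function $-\frac1\pi\log|\zeta-e^{i\beta}|$ has normal derivative $\delta_\beta-\frac1{2\pi}$ on the unit circle, and zero total flux through the holes. Let $k_1(\cdot,\beta)$ be the mean-zero harmonic function that cancels its normal derivative on the holes and has zero normal derivative on the unit circle.

The data of $k_1$ extend holomorphically in $\beta$ to a strip. Also, $k_1(\cdot,\beta)$ extends by reflection to a fixed neighborhood of the unit circle. So $k_1(e^{i\alpha},\beta)$ is jointly analytic.

By conformal invariance, $-\frac1\pi\log|\zeta-e^{i\beta}|+k_1$ solves the same Neumann problems with mean-zero data on $\Gamma$ as $G$ does, up to additive constants. The two kernels therefore differ by the sum of a function of the first variable and a function of the second. Symmetrizing gives the formula.
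\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Apply Theorem~\ref{thm:class} with $k=1$ and $\cO=\Sigma$. By Lemma~\ref{lem:compact}, it covers all pulses. The function $X_\eps$ is $L$-periodic and differs from \eqref{eq:X1} by $O(\eps)$ in $C^1$. This gives (ii).

If $E(\cdot;w_*)$ is not constant, then $X_\eps$ takes both signs, and the existence statements in (i) follow from the intermediate value theorem. At one of the zeros we have $X_\eps'\le0$. If $J'(v_*)>0$, that pulse has $\Lambda_0<0$ and $\Lambda_1\le0$. This proves (i).

For (iii), note that $E$ differs by a function of $w$ alone from
\begin{align*}
\hat E(z,w)&=2K(z-w,z+w)-K(z-w,z-w)-K(z+w,z+w)\\
&=-\iint_{[z-w,z+w]^2}\partial_1\partial_2K .
\end{align*}
This function is smooth on $\bR^2$, and $\hat E(z+L/2,L/2-w)=\hat E(z,w)$. Suppose that $\cW$ is infinite, and let $w_0\in[0,L/2]$ be an accumulation point. Then $\partial_z\hat E$ vanishes to infinite order on the line $w=w_0$. We claim that $\theta$ is real-analytic.

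First let $0<w_0<L/2$. Regard $E$ as a function of $s_{1,2}=z\mp w$, and put $\theta_i=\theta(s_i)$. By Lemma~\ref{lem:conf},
\[
E=\tilde E(\theta_1,\theta_2)+\frac1\pi\log(\theta_1'\theta_2'),
\]
with $\tilde E$ analytic off the diagonal. On the line $w=w_0$, both $\partial_zE$ and $\partial_wE$ are constant. Hence so are
\[
\partial_{s_i}E=\theta_i'\,\partial_i\tilde E(\theta_1,\theta_2)+\frac{\theta_i''}{\pi\theta_i'}\qquad(i=1,2).
\]
This is an analytic system of ordinary differential equations for $z\mapsto(\theta_1,\theta_2)$. So $\theta$ is analytic.

Otherwise we may assume by symmetry that $w_0=0$. Since $\hat E=-4w^2\partial_1\partial_2K(z,z)+O(w^3)$, the function $\partial_1\partial_2K(z,z)$ is constant. By Lemma~\ref{lem:conf}, this function equals
\[
-\frac1{6\pi}\Big(\frac{\theta'''}{\theta'}-\frac32\frac{\theta''^2}{\theta'^2}\Big)+A_0(\theta)\theta'^2+\text{const},
\]
with $A_0$ analytic. Again $\theta$ solves an analytic differential equation, and the claim follows.

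Lemma~\ref{lem:conf} now shows that $\partial_1\partial_2K$, and hence $\hat E$, is analytic. So $\partial_z\hat E\equiv0$, and $\cW=(0,L/2)$.

In this case $K(s,\sigma)=K_0(s-\sigma)+a_0(s)+a_0(\sigma)$, with $K_0$ smooth, even and periodic. Proposition~\ref{prop:LS} uses only the smoothness of the kernel, so it also applies to $K_0$. A solution of \eqref{eq:proj} for $(K,\mu)$ is a solution for $(K_0,\mu+D^{-1}\int a_0''u)$. The problem for $K_0$ is invariant under the reflection about $(s_1+s_2)/2$, which exchanges $Z_1$ and $Z_2$. By uniqueness, $c_1=c_2$. Since $c_1+c_2=0$ in the definition of $X_\eps$, we get $X_\eps\equiv0$. This proves (iii).

The first assertion of the theorem follows from (i) and (iii), because $M\mapsto w_*$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
The Neumann heat kernel $p_t$ of $\Omega$ satisfies $\sup_x\int_\Gamma p_t(x,\cdot)\le Ct^{-1/2}$ for $t\le1$. So Duhamel's formula defines a smooth, mass-preserving local semiflow for \eqref{eq:model} on $C(\Gamma)\times C(\bar\Omega)$. At a steady state, the derivative of its time-one map is compact, and its nonzero eigenvalues on zero-mass perturbations are the numbers $e^\Lambda$.

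The principle of linearized stability \cite[Chapter~5]{henry} therefore applies: the state is exponentially stable if all $\Re\Lambda<0$, and unstable if some $\Re\Lambda>0$. Part (i) now follows from Theorem~\ref{thm:class}(ii) and \eqref{eq:X1}.

For (ii), take $N=0$ and $L=2\pi$. Lemma~\ref{lem:conf} gives, up to a term independent of $i$,
\[
R_i=\frac{\nu_i}{2\pi}\frac{\theta''(s_i)}{\theta'(s_i)}-\frac1{2\pi}\sum_{j\ne i}\nu_j\theta'(s_j)\cot\frac{\theta(s_i)-\theta(s_j)}2 .
\]
Let $\bp$ consist of $2k$ equally spaced points, and choose $M$ so that $w_*=\pi/2$. For $\theta(s)=s$, symmetry gives $X(\bp)=0$. Now take
\[
\theta(s)=s+\alpha\rho^3\sum_i\psi_0\big((s-p_i)/\rho\big),
\]
where $\psi_0\in C_c^\infty(\bR)$ equals $x^3/6$ near $0$ and $\rho$ is small. The $2$-jets of $\theta$ at the points $p_i$ are unchanged, and $\theta'''(p_i)=\alpha$. So $X(\bp)=0$ still holds, and $DX(\bp)$ changes by $-\frac{\kappa\Delta h}{2\pi D}\alpha I$. Fix $\alpha$ so large that all eigenvalues of $DX(\bp)$ have negative real part.

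As $\rho\to0$, $\theta$ tends to the identity in $C^{2,1/2}$. Let $h$ be holomorphic in the disk, with $h(0)\in\bR$ and $\Re h(e^{i\beta})=\log(\theta^{-1})'(\beta)$. By Schauder estimates, $\Phi(\zeta)=\int_0^\zeta e^h$ tends to the identity in $C^2$. Its image is therefore a strictly convex domain with boundary correspondence $\theta$. For this domain, $X_\eps$ has a zero near $\bp$, and the corresponding $k$-pulse is stable by Theorem~\ref{thm:class}(ii).
\end{proof}

\section{A domain without pulses}\label{sec:none}

Throughout this section $f=u-u^3+v$ and $M=0$. Thus $h_\pm(0)=\pm1$, $\Delta h=2$, $w_*=L/4$ and $U=\tanh(\xi/\sqrt2)$.

\subsection{A second-order obstruction}
Suppose that $E(\cdot;L/4)$ is constant. For $z\in\Gamma$, let $s_{1,2}=z\mp L/4$ and $\rho=\delta_{s_1}-\delta_{s_2}$, and put
\[
V(x)=-\bar R(s_1,s_2)-\partial_\sigma G(x,\gamma(\sigma))\big|_{\sigma=s_1}+\partial_\sigma G(x,\gamma(\sigma))\big|_{\sigma=s_2}.
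\]
On $\Gamma$ we regard $V$ as a principal value distribution, with derivative $V'$. We use $K$ and $\dot K=(\partial_1+\partial_2)K$ also for the integral operators with these kernels. Define the following functions of $z$:
\begin{gather*}
e=\partial_wE(z;L/4),\qquad Y_\Omega=\int_\Omega V=-|\Omega|\bar R,\qquad Y_\Gamma=\tfrac12\langle V,1\rangle,\\
Q=\langle K\rho,\rho''\rangle,\qquad\cN=\langle\dot K\rho,V'\rangle,\\
\cB=\frac1{2D}(Y_\Omega+Y_\Gamma)\,e'+m_0\,Q'+\frac1D\,\cN .
\end{gather*}
Here the brackets denote the pairing on $\Gamma$, and $m_0=\int_\bR\xi(\operatorname{sgn}\xi-U)\,d\xi>0$.

\begin{prop}\label{prop:B}
If there are pulses along a sequence $\eps\to0$ whose centers converge to $z$, then $\cB(z)=0$.
\end{prop}

\begin{proof}
Let $z_\eps$ and $w_\eps$ be the center and half-width of the pulse, and let $\rho_\eps$ be the measure $\rho$ formed with its actual layers. By Lemma~\ref{lem:q}, $\bar v_\eps=0$ and $p_\eps$ is odd. By Section~\ref{sec:red},
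\[
u=u^0_\bs+\omega,\qquad\omega=\omega_0+O(\eps^2),\qquad\omega_0=\sum_i\chi(s-s_i)p_\eps(\xi_i),
\]
and $\eps^{-2}\bar v=\mu\to-2\bar R/D$. Since $u$ converges in $L^1$ to a step function, in the sense of distributions on $\Gamma$ we have
\[
u''\to2\rho',\qquad\eps^{-2}v=\mu+Tu\to\frac2DV .
\]
Because $u^0_\bs=\pm1$, the equation for $u$ reads
\begin{equation}\label{eq:omega}
2\omega=v+\eps^2u''-(3u^0_\bs\omega^2+\omega^3).
\end{equation}

Replacing $\omega$ by $\omega_0$ in the last bracket changes it by $O(\eps^3)$ in $L^1$. The resulting function is odd about each layer. By \eqref{eq:p}, it is bounded by $C(e^{-c|\xi_i|}+\eps^2\langle\xi_i\rangle^{-2})$. In the variable $\xi_i$ it converges to $U''-2(U-\operatorname{sgn}\xi)$, whose first moment is $2m_0-2$. When we pair it with a test function, oddness allows us to subtract the value of that function at the layer. After division by $\eps^2$, the algebraic tail contributes $O(\eps^2|\log\eps|)$. Dominated convergence gives
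\[
\eps^{-2}(3u^0_\bs\omega^2+\omega^3)\to-(2m_0-2)\rho' .
\]
By \eqref{eq:omega}, it follows that
\begin{equation}\label{eq:limit}
\eps^{-2}\omega\to\frac1DV+m_0\rho'
\end{equation}
in distributions, and hence in some Sobolev space of negative order.

The mass constraint is $|\Omega|\eps^2\mu+4w_\eps-L+\int\omega=0$. With \eqref{eq:limit}, it gives
\begin{equation}\label{eq:width}
w_\eps-\frac L4=-\frac{\eps^2}{2D}\big(Y_\Omega+Y_\Gamma+o(1)\big).
\end{equation}
Next multiply $\eps^2u''+u-u^3+\bar v+\eps^2Tu=0$ by $u'$ and integrate. Since $\int u'\cP u=0$, only $\int u'Ku''$ remains. By the symmetry of $K$, we obtain the exact identity
\[
\langle\dot Ku',u'\rangle=0 .
\]
Insert $u'=2\rho_\eps+\omega'$, and use \eqref{eq:limit} and $Q'=\langle\dot K\rho,\rho''\rangle$. This gives
\[
\langle\dot K\rho_\eps,\rho_\eps\rangle+\eps^2\Big(\frac1D\cN+m_0Q'\Big)=o(\eps^2).
\]
Finally, since $E'(\cdot;L/4)=0$,
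\[
\langle\dot K\rho_\eps,\rho_\eps\rangle=-E'(z_\eps;w_\eps)=-(w_\eps-L/4)\big(e'(z)+o(1)\big).
\]
Together with \eqref{eq:width}, this proves the assertion.
\end{proof}

It remains to find a domain with $E(\cdot;L/4)$ constant and $\cB>0$ everywhere. In the construction, one parameter $\eta$ redistributes the area and controls $Y_\Omega$. A second parameter $\tau$ changes the arc length and controls $e$.

\subsection{A family of domains with constant potential}
Let $\mathcal A=\{\frac12<|\zeta|<1\}$. For $\zeta=\varrho e^{i\vartheta}$, put
\[
g(\zeta,\beta)=\frac1\pi\sum_{j\ge1}\frac{\varrho^j+(4\varrho)^{-j}}{j(1-4^{-j})}\cos j(\vartheta-\beta).
\]
This function is harmonic, with normal derivative $\delta_\beta-\frac1{2\pi}$ on the outer circle and $0$ on the inner one. On the outer circle it equals $g_0(\vartheta-\beta)$, where
\[
g_0(x)=-\frac1\pi\log\Big|2\sin\frac x2\Big|+\frac2\pi\sum_{j\ge1}\frac{\cos jx}{j(4^j-1)} .
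\]
Note that $g_0$ is even about both $0$ and $\pi$. Let $g_2=g_0''(\pi)$, and let $g_*$ be the second derivative of $g_0(x)+\frac1\pi\log|x|$ at $0$. The logarithmic term of $g_0$ contributes $\frac1{4\pi}$ to $g_2$ and $\frac1{12\pi}$ to $g_*$. Hence
\begin{equation}\label{eq:beta}
\beta_*:=\frac{g_2}3-g_*=\frac2\pi\sum_{j\ge1}\frac{j\,(1-(-1)^j/3)}{4^j-1}>0 .
\end{equation}

Let $n\ge3$ be odd, and let $y$ be a smooth real function with $y(t+\pi/n)=-y(t)$. For small $\tau$, define $z(t)$ by $z(0)=0$ and
\[
\frac{dz}{dt}=c_\tau\Big(1-\frac{\tau^2y'(t)^2}4\Big)^{1/2}\exp\big(\pi g_0(\pi+\tau y(t))\big).
\]
The right side has period $\pi/n$, and we choose $c_\tau$ so that its mean is $1$. Then $z(t)$ is even in $\tau$, and $z(t)=t+O(\tau^2)$. Define a circle diffeomorphism $\theta=\theta_\tau$ by
\[
\theta\big(z(t)\mp\tfrac\pi2\big)=t\mp\tfrac12\big(\pi+\tau y(t)\big).
\]
The two formulas agree, because $y(t+\pi)=-y(t)$. The derivative $\theta'$ has period $2\pi/n$, and
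\begin{equation}\label{eq:even}
\theta_0(s)=s,\qquad\theta_{-\tau}(s)=\theta_\tau(s+\pi)-\pi .
\end{equation}
From now on write $\theta_{1,2}(z)=\theta(z\mp\pi/2)$, $\ell_i=\theta_i''/\theta_i'$ and $b=\theta_2-\theta_1-\pi$. Then $b=\tau y+O(\tau^3)$, and by construction
\begin{equation}\label{eq:radon}
\theta_1'\theta_2'=c_\tau^{-2}\exp\big(-2\pi g_0(\pi+b)\big).
\end{equation}
Here and below, error terms are meant in every $C^r$ norm.

Let $h$ be holomorphic in the unit disk, with $h(0)\in\bR$ and $\Re h(e^{i\beta})=\log(\theta^{-1})'(\beta)$. Given $a_n,a_{3n}\in\bC$ and a small $\eta>0$, define $\Phi$ on $\mathcal A$ by $\Phi(1)=1$ and
\[
\Phi'(\zeta)=\exp\Big(h(\zeta)+\eta\sum_{j\in\{n,3n\}}\big(a_j\zeta^j-\bar a_j\zeta^{-j}\big)\Big).
\]
This is a function of $\zeta^n$, so it has no residue and $\Phi$ is single-valued. For small $\eta$ and $\tau$, the map $\Phi$ is $C^2$-close to the identity. So $\Omega=\Phi(\mathcal A)$ is a smooth domain bounded by two strictly convex curves.

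The sum over $j$ is purely imaginary on the unit circle. Hence $\gamma(s)=\Phi(e^{i\theta(s)})$ parametrizes the outer curve $\Gamma$ by arc length, and $L=2\pi$. As in Lemma~\ref{lem:conf}, $G(\Phi(\zeta),\gamma(\sigma))$ equals $g(\zeta,\theta(\sigma))$ plus a function of $\zeta$ and a function of $\sigma$. The last two terms cancel in $E$, $V$, $Q$ and $\cN$. In particular,
\[
E(z;\pi/2)=2g_0(\pi+b)+\frac1\pi\log(\theta_1'\theta_2')+\text{const},
\]
which is constant by \eqref{eq:radon}.

\begin{lem}\label{lem:exp}
Put $e_1=y''/\pi+4g_2y$. There is a constant $\alpha_*$, depending only on $g_0$, such that as $\tau\to0$,
\begin{gather*}
e=\tau e_1+O(\tau^2),\qquad Y_\Omega=Y_0+O(\tau),\qquad Y_\Gamma=O(\tau),\qquad\cN=O(\tau^2),\\
Q'=\tau^2\Big(-\frac\pi{12}e_1e_1'+2y'(\alpha_*y-\beta_*y'')\Big)+O(\tau^3).
\end{gather*}
The function $Y_0$ does not depend on $y$, and it satisfies $Y_0(z+\pi/n)=-Y_0(z)$. There are nonzero real constants $k_n$ and $k_{3n}$ such that
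\[
Y_0=\eta\sum_{j\in\{n,3n\}}k_j\Re(a_je^{ijz})+O(\eta^2).
\]
\end{lem}

\begin{proof}
Differentiating $E$ in $w$ gives
\[
e=2g_0'(\pi+b)(\theta_1'+\theta_2')+\frac1\pi(\ell_2-\ell_1)=\tau e_1+O(\tau^2).
\]
From the definition of $\bar R$,
\begin{equation}\label{eq:V}
V\circ\Phi=\frac{\ell_2-\ell_1}{4\pi}-\frac{\theta_1'+\theta_2'}2\,g_0'(\pi+b)-\theta_1'\,\partial_\beta g(\cdot,\theta_1)+\theta_2'\,\partial_\beta g(\cdot,\theta_2).
\end{equation}
So all the quantities in the lemma are smooth in $(z,\tau)$.

At $\tau=0$, the first two terms of \eqref{eq:V} vanish and $ds=d\vartheta$. Therefore $Y_\Gamma=0$, and $Y_\Omega$ equals
\[
Y_0(z)=P'(z+\tfrac\pi2)-P'(z-\tfrac\pi2),\qquad P(\beta)=\int_{\mathcal A}g(\zeta,\beta)|\Phi'(\zeta)|^2 .
\]
The function $Y_0$ has period $2\pi/n$ and changes sign under $z\mapsto z+\pi$. As $n$ is odd, $Y_0(z+\pi/n)=-Y_0(z)$. At $\tau=0$ we also have
\[
|\Phi'|^2=1-2\eta\sum_j(\varrho^{-j}-\varrho^j)\Re(a_je^{ij\vartheta})+O(\eta^2).
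\]
So $P=-\eta\sum_jP_j\Re(a_je^{ij\beta})+O(\eta^2)$ with $P_j>0$. This gives the formula for $Y_0$, with $k_j=2jP_j\sin(j\pi/2)\ne0$.

The function $\cN$ depends on the domain only through $\theta$. It vanishes at $\tau=0$, where $\dot K\rho$ is constant. It has period $\pi$ in $z$, since both $\rho$ and $V$ change sign under $z\mapsto z+\pi$. By \eqref{eq:even}, it is therefore even in $\tau$. Hence $\cN=O(\tau^2)$.

Finally,
\[
Q=\partial_2^2K(s_1,s_1)+\partial_2^2K(s_2,s_2)-\partial_2^2K(s_1,s_2)-\partial_2^2K(s_2,s_1).
\]
With $\ell=\theta''/\theta'$, we have
\[
\log\frac{\theta(s+x)-\theta(s)}x=\log\theta'+\frac\ell2x+\Big(\frac{\ell'}6+\frac{\ell^2}{24}\Big)x^2+O(x^3).
\]
Up to a term independent of $z$, it follows that
\[
Q=-\frac{(\ell_1+\ell_2)'}{3\pi}-\frac{\ell_1^2+\ell_2^2}{12\pi}+\big(g_*-g_0''(\pi+b)\big)(\theta_1'^2+\theta_2'^2)-g_0'(\pi+b)b'' .
\]
By \eqref{eq:radon}, up to errors $O(\tau^3)$,
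\begin{gather*}
\ell_1+\ell_2=-\pi g_2(b^2)',\qquad\ell_1^2+\ell_2^2=\tfrac12b''^2,\\
\theta_1'^2+\theta_2'^2=2\theta_1'\theta_2'+b'^2=C_\tau-2\pi g_2b^2+b'^2,
\end{gather*}
where $C_\tau=2+O(\tau^2)$ is independent of $z$. Substituting these, and dropping constants and errors $O(\tau^3)$, we get
\begin{align*}
Q&=-\frac{b''^2}{24\pi}-\frac{g_2}3bb''-\beta_*b'^2-\big(2\pi g_2(g_*-g_2)+g_0''''(\pi)\big)b^2\\
&=\tau^2\Big(-\frac\pi{24}e_1^2-\beta_*y'^2+\alpha_*y^2\Big),
\end{align*}
where $\alpha_*=\frac{2\pi}3g_2^2-2\pi g_2(g_*-g_2)-g_0''''(\pi)$. Differentiating gives the formula for $Q'$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Write $\mathcal Dy=y''/\pi+4g_2y$, so that $\mathcal De^{ijz}=-d_je^{ijz}$ with $d_j=j^2/\pi-4g_2$. By \eqref{eq:beta}, we can fix an odd $n\ge3$ with $d_n>0$ and $\alpha_*+\beta_*n^2>0$. We shall arrange that
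\begin{equation}\label{eq:sign}
y'(\alpha_*y-\beta_*y'')>0\quad\text{at every zero of }(\mathcal Dy)' .
\end{equation}
This condition is stable under $C^3$-small changes of $y$.

\textbf{Step 1. A model profile.}
Let $y_0=\cos nz-t_0\sin3nz$, with $t_0>0$ small. Then
\[
(\mathcal Dy_0)'=nd_n\sin nz+3nt_0d_{3n}\cos3nz .
\]
Modulo $\pi/n$, its only zero is $z_0=-3t_0d_{3n}/(nd_n)+O(t_0^2)$. At this point,
\[
y_0'=3nt_0\Big(\frac{d_{3n}}{d_n}-1\Big)+O(t_0^2),\qquad\alpha_*y_0-\beta_*y_0''=\alpha_*+\beta_*n^2+O(t_0).
\]
Both numbers are positive, and their product is unchanged under $z\mapsto z+\pi/n$. So $y_0$ satisfies \eqref{eq:sign}. We fix $t_0$.

\textbf{Step 2. The area distribution.}
By Lemma~\ref{lem:exp}, we can choose $a_n$ and $a_{3n}$ so that $Y_0/\eta\to(\mathcal Dy_0)'$ as $\eta\to0$. The operator $\partial\mathcal D$ is invertible on smooth functions that change sign under $z\mapsto z+\pi/n$. Define $y$ in this class by
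\[
(\mathcal Dy)'=Y_0/\eta .
\]
Then $y\to y_0$ as $\eta\to0$. Fix $\eta>0$ so small that \eqref{eq:sign} holds and that $\Phi$ is close to the identity for small $\tau$. We now have $Y_0=\eta e_1'$.

\textbf{Step 3. The size of the domain.}
There is a constant $C_1$ such that $|\cN|\le C_1\tau^2$ for small $\tau$. By \eqref{eq:sign}, we can fix $r>0$ so small that
\[
\Psi:=2m_0\,y'(\alpha_*y-\beta_*y'')-\frac{rC_1}D
\]
is positive at all zeros of $e_1'$.

The Green's function is invariant under dilations. So the domain $r\Omega$ also has constant potential at a quarter of its boundary length. Under the dilation, $Y_\Omega$, $Y_\Gamma$, $e'$, $Q'$ and $\cN$ are multiplied by $r$, $1$, $r^{-2}$, $r^{-3}$ and $r^{-2}$, respectively. The obstruction $\cB_r$ of $r\Omega$ is therefore given by
\[
r^3\cB_r(rz)=\frac r{2D}(rY_\Omega+Y_\Gamma)\,e'+m_0Q'+\frac rD\,\cN .
\]

\textbf{Step 4. The choice of $\tau$.}
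For small $\tau>0$, Lemma~\ref{lem:exp} gives
\[
\frac{r^3}{\tau^2}\cB_r(rz)\ge\frac{r^2\eta}{2D\tau}(e_1')^2-C|e_1'|+\Psi-C\tau,
\]
with $C$ independent of $\tau$. On a fixed neighborhood of the zeros of $e_1'$, the function $\Psi-C|e_1'|$ has a positive lower bound. Outside that neighborhood, the first term tends to $+\infty$ uniformly as $\tau\to0$. So we can fix $\tau>0$ such that $\cB_r>0$ everywhere.

If $r\Omega$ had pulses for a sequence $\eps\to0$, their centers would accumulate at a zero of $\cB_r$, by Proposition~\ref{prop:B}. Hence it has no pulse for small $\eps$.
\end{proof}

\section{Conclusion}

For small $\eps$, the stationary pulses of \eqref{eq:model} correspond exactly to the zeros of one function on $\Gamma$, which is $C^1$-close to a multiple of $E'$. Their stability is decided by the slope of this function and by the sign of $J'(v_*)$. Pulses exist in every domain for all but finitely many admissible masses, and they can fail to exist at an exceptional mass.

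Some questions remain open. The domain of Theorem~\ref{thm:none} has a hole, and we have not determined whether pulses can fail to exist at an exceptional mass in a simply connected domain. In our example we expect a time-periodic pulse that travels around the membrane, but we have not proved this. Finally, our results do not cover solutions in which several layers collapse to one point as $\eps\to0$.

\end{document}
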